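\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,hyperref}
\usepackage[total={170mm,239mm},includehead,includefoot,centering]{geometry}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\def\HH{{\mathbb H}}
\def\RR{{\mathbb R}}
\def\Sph{{\mathbb S}}
\def\scrN{{\mathcal N}}
\def\scrP{{\mathcal P}}
\def\scrT{{\mathcal T}}
\def\scrX{{\mathcal X}}
\def\scrY{{\mathcal Y}}
\def\scrZ{{\mathcal Z}}
\def\fm{{\mathfrak m}}
\def\e{\mathrm{e}}
\def\bs{\backslash}
\def\wbar{{\overline w}}
\def\eps{\varepsilon}
\def\les{\lessapprox}
\def\Re{\operatorname{Re}}
\def\Im{\operatorname{Im}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}

\title{The rate of convergence for directions in hyperbolic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

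\begin{abstract}
Marklof and Vinogradov proved that the number of points of a hyperbolic lattice orbit seen in a small random disc of directions has a limit distribution. We establish convergence in total variation with a power saving, for every lattice and in every dimension. For almost every observer we find the optimal exponent over densities in the Sobolev space $H^\alpha$, $0<\alpha\le1$. In dimensions two and three this gives square-root cancellation when there are no exceptional eigenvalues. For every observer we reach the exponent of Selberg and Lax--Phillips for counting points in a ball.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be the group of orientation-preserving isometries of hyperbolic space $\HH^n$, $n\ge2$, and let $\Gamma<G$ be a lattice. Fix $w\in\HH^n$, with stabilizer $\Gamma_w$ and orbit $\wbar=\Gamma w$. An observer at the origin $o$ looks at the point set $g\wbar$, where $g\in G$. For $s\in(0,\infty]$, let $\scrP_{t,s}(g\wbar)$ be the multiset of directions in $\Sph^{n-1}$ of the points $p\in g\wbar$ with
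\begin{equation}\label{shell}
\max(0,t-s)<\dist(o,p)\le t .
\end{equation}
Its cardinality $N$ has order $\e^{(n-1)t}$. Let $dv$ be the uniform probability measure on $\Sph^{n-1}$. For $\sigma>0$ we write $\scrN_{t,s}(\sigma,v;g\wbar)$ for the number of these directions in the open disc with center $v$ and measure $\sigma/N$.

Marklof and Vinogradov \cite[Theorem 1]{MV} proved that, for every absolutely continuous probability measure $\lambda$ on $\Sph^{n-1}$,
\begin{equation}\label{MVlimit}
\lim_{t\to\infty}\lambda(\{v:\scrN_{t,s}(\sigma,v;g\wbar)=r\})=E_s(r,\sigma):=\mu(\{h\in G/\Gamma:\#(h\wbar\cap\scrZ)=r\}).
\end{equation}
Here $\mu$ is the invariant probability measure, and $\scrZ$ is the cuspidal cone
\[
\scrZ=\{(\xi,y)\in\RR^{n-1}\times\RR_{>0}:|\xi|<R,\ 1\le y<\e^s\}
\]
in the upper half-space, with $R$ determined by $\vol\scrZ=\sigma\,\#\Gamma_w\vol(\Gamma\bs\HH^n)$. The purpose of this paper is to find the speed of convergence in \eqref{MVlimit}.

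We know of no earlier rate for \eqref{MVlimit}. Its extension to geometrically finite groups by Lutsko \cite{Lutsko} is qualitative as well. Rates are known for the 2-point correlation function, whose limit was conjectured by Boca, Popa and Zaharescu \cite{BPZ}. For $n=2$, Kelmer and Kontorovich \cite{KK} proved convergence with an error which is $N^{-1/52+\eps}$ in the absence of exceptional eigenvalues. Risager and S\"odergren \cite{RS} extended their method to all $n$.

A natural benchmark is the simpler problem of estimating $N$ itself. Apart from the terms coming from exceptional eigenvalues, the relative error is $O(N^{-1/(n+1)+\eps})$ by the work of Selberg and of Lax and Phillips \cite{LP}. This is still the best exponent known for general $\Gamma$ and $g$. Chatzakos and Dimakis \cite{CD} recently obtained $O(N^{-1/2+\eps})$ for almost every $g$, and Voskou \cite{Voskou} treated related counting problems.

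Let $\Delta_1>0$ be the bottom of the spectrum of the Laplacian on the functions of mean zero in $L^2(\Gamma\bs\HH^n)$. Define $\eta\in(0,\frac{n-1}2]$ by $\eta(n-1-\eta)=\min(\Delta_1,\frac{(n-1)^2}4)$. Thus $\eta=\frac{n-1}2$ when there are no exceptional eigenvalues. Put
\[
\kappa=\min(\eta,1),\qquad \kappa_0=\min\Big(\eta,\frac{n-1}{n+1}\Big).
\]
We denote the density of $\lambda$ with respect to $dv$ by $\lambda'$, and the $L^2$-Sobolev space of order $\alpha$ on $\Sph^{n-1}$ by $H^\alpha$, normalized so that $\|1\|_{H^\alpha}=1$. The error in \eqref{MVlimit} is measured by
\[
D_t(\lambda;g)=\sum_{r=0}^\infty\big|\lambda(\{v:\scrN_{t,s}(\sigma,v;g\wbar)=r\})-E_s(r,\sigma)\big| .
\]
Our main theorem is the following.

\begin{thm}\label{th:main}
Fix a lattice $\Gamma<G$, $w\in\HH^n$, $s\in(0,\infty]$ and $\sigma>0$.
\begin{enumerate}
\item[(i)] For almost every $g\in G$ and all $\alpha,\eps>0$ there is a constant $C$ such that
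\[
D_t(\lambda;g)\le C\,\|\lambda'\|_{H^\alpha}\,\e^{-(\min(\alpha,\kappa)-\eps)t}
\]
for all $t\ge1$ and all probability measures $\lambda$ with $\lambda'\in H^\alpha$.
\item[(ii)] For every $g\in G$, the same holds with $\kappa_0$ in place of $\kappa$.
\end{enumerate}
\end{thm}

There are matching lower bounds. Set $D_t^\alpha(g)=\sup\{D_t(\lambda;g):\|\lambda'\|_{H^\alpha}\le2\}$.

\begin{thm}\label{th:sharp}
Fix a lattice $\Gamma<G$, $s\in(0,\infty]$ and $\sigma>0$.
\begin{enumerate}
\item[(i)] For all $w$, $g$ and $\alpha>0$, we have $D_t^\alpha(g)\gg\e^{-\alpha t}$ for all large $t$.
\item[(ii)] For almost every $w$, almost every $g$, and all $0<\alpha\le1$,
\[
\limsup_{t\to\infty}\frac{\log D_t^\alpha(g)}{t}=-\min(\alpha,\eta).
\]
This holds for all $\alpha>0$ if $\eta<1$ (in particular if $n=2$), or if $n=3$ and $\Gamma$ is co-compact.
\end{enumerate}
\end{thm}

For example, take $\alpha=1$ and suppose there are no exceptional eigenvalues. Up to a factor $N^\eps$, the error for almost every observer is $N^{-1/2}$ for $n=2,3$ and $N^{-1/(n-1)}$ for $n\ge4$, and these exponents are optimal. For every observer the error is $O(N^{-1/(n+1)+\eps})$. We note three further consequences.

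\begin{itemize}
\item If $\alpha\le\kappa_0$, the problem is settled for \emph{every} observer: $D_t^\alpha(g)=\e^{-\alpha t+o(t)}$.
\item All moments converge at the rates of Theorem \ref{th:main}. For $n=2$ we obtain corresponding bounds for the discrepancy of the directions (Section \ref{sec:Moments}).
\item For $n=2$, the error $N^{-1/52+\eps}$ for the 2-point correlation function improves to $N^{-1/6+\eps}$ (see the Appendix).
\end{itemize}

Two questions remain open. First, we expect that part (i) of Theorem \ref{th:main} holds for every $g$, but we do not prove this. For $n=2$, any exponent larger than $1/3$ in part (ii) would improve Good's bound $O(\e^{2t/3})$ \cite{Good} for the sum of the directions, by \eqref{angular} below. That bound is the angular counterpart of Selberg's bound in the hyperbolic circle problem. Second, for $\alpha>1$ we claim optimality only in the cases listed in Theorem \ref{th:sharp}.

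The proof rests on the differential equation that the Casimir operator imposes on matrix coefficients. This method goes back to Harish-Chandra. It was applied to mixing and equidistribution by Ratner \cite{Ratner}, Burger \cite{Burger} and Edwards \cite{Edwards}, and to large spheres in \cite{CR,DS}. The exponent $\min(\eta,1)$ appears for smooth functions in the mixing theorem of Edwards and Oh \cite{EO}. The passage to almost every $g$, by a Sobolev inequality in $t$ and the Borel--Cantelli lemma, is the one used in \cite{CD}.

The new difficulty is that the test function in \eqref{MVlimit} is discontinuous and depends nonlinearly on the orbit. We use that its jumps across the side of $\scrZ$ are smoothed out by averaging along horospheres. The remaining jumps are transverse to the geodesic flow, and the high frequencies they create are compensated by a gain in the Casimir eigenvalue.

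Section \ref{sec:Hyperbolic} fixes the notation. Section \ref{sec:Decay} contains the estimate for matrix coefficients, from which Section \ref{sec:Sphere} derives an equidistribution theorem for large spheres. Theorem \ref{th:main} is proved in Section \ref{sec:Projection}, moments are treated in Section \ref{sec:Moments}, and Theorem \ref{th:sharp} is proved in Section \ref{sec:Lower}.

\section{Hyperbolic geometry}\label{sec:Hyperbolic}

From now on $d=n-1$. Implied constants may depend on $\Gamma,w,s$ and, locally uniformly, on $\sigma$. In the upper half-space let $o=(0,1)$, and let $v_0$ be the downward direction at $o$. Let $K$ be the stabilizer of $o$, and $M<K$ the stabilizer of $v_0$, so that $\Sph^d=K/M$. Put
\[
a_t(\xi,y)=\e^{-t}(\xi,y),\qquad n(b)(\xi,y)=(\xi+b,y).
\]
We work on $\scrX=\Gamma\bs G$, with invariant probability measure $\mu$, and set $\pi(h)f(x)=f(xh)$. Norms without a subscript are $L^2(\scrX)$ norms or operator norms. To $x=\Gamma h$ we attach the point set $\wbar_x=h^{-1}\wbar$, so that $g\wbar$ corresponds to $x=\Gamma g^{-1}$. Unfolding gives
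\begin{equation}\label{siegel}
\int_\scrX\sum_{p\in\wbar_x}\chi(p)\,d\mu(x)=\frac{1}{\#\Gamma_w\vol(\Gamma\bs\HH^n)}\int_{\HH^n}\chi\,d\!\vol .
\end{equation}

Each $\wbar_x$ is an isometric copy of the uniformly discrete set $\wbar$. The number of its points in any region is therefore at most a constant times the volume of the unit neighborhood of that region, uniformly in $x$. In particular, $O(l+1)$ points lie within bounded distance of a geodesic segment of length $l$. Also, for any disc $\mathcal D\subset\Sph^d$ of radius $O(1/L)$,
\begin{equation}\label{packing}
\#\{p\in\wbar_x:\dist(o,p)\le l,\ p\text{ has direction in }\mathcal D\}\ll l+1+(\e^l/L)^d .
\end{equation}

Suppose $p$ is at distance $l$ from $o$, and its direction makes the angle $\theta$ with $kv_0$, where $k\in K$. Then $(\xi,y)=(ka_t)^{-1}p$ satisfies
\begin{equation}\label{polar}
y=\frac{\e^t}{\cosh l+\sinh l\cos\theta},\qquad |\xi|=y\sinh l\sin\theta .
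\end{equation}
The range $\theta\ll\e^{-t}$, $t/2-O(1)\le l\le t+O(1)$ corresponds to $|\xi|\ll1$, $1\ll y\ll\e^{t/2}$. In this range
\begin{equation}\label{flat}
\log y=t-l+O(\e^{-t}),\qquad |\xi|=\tfrac12\e^t\theta+O(\e^{-t}).
\end{equation}

The Lie algebra of $G$ is spanned by the Lie algebra $\fm$ of $M$ and by elements $X,U_i,S_i$ ($1\le i\le d$) which generate the flows of the vector fields
\begin{equation}\label{fields}
-(\xi\cdot\partial_\xi+y\partial_y),\qquad \partial_{\xi_i},\qquad (|\xi|^2+y^2)\partial_{\xi_i}-2\xi_i(\xi\cdot\partial_\xi+y\partial_y),
\end{equation}
respectively. Thus $a_t=\exp(tX)$, and
\[
U_i\pi(a_t)=\e^t\pi(a_t)U_i,\qquad S_i\pi(a_t)=\e^{-t}\pi(a_t)S_i .
\]
Write $U_i=P_i+Y_i$ and $S_i=P_i-Y_i$. The $Y_i$ and $\fm$ span the Lie algebra of $K$, and we have $[Y_i,P_j]=-\delta_{ij}X$ and $[Y_i,Y_j]\in\fm$. Let $Q$ be the $n$-dimensional group generated by $X$ and the $S_i$, so that $G=KQ$ is an Iwasawa decomposition.

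Let $\Omega_M\ge0$ and $\Omega_K=\Omega_M-\sum Y_i^2$ be the Casimir operators of $M$ and $K$. The Casimir operator of $G$ is
\begin{equation}\label{casimir}
\Delta=-X^2-\sum_iP_i^2-\Omega_K=-X^2-dX-\sum_iU_iS_i-\Omega_M .
\end{equation}
On $K$-invariant functions it is the positive Laplacian. The operators $\Delta,\Omega_K,\Omega_M$ commute, and $\Delta+\Omega_K\ge0$. We have $\operatorname{Ad}(a_{-t})Y_i=Y_i\cosh t+P_i\sinh t$. Eliminating $P_i$ from \eqref{casimir} with this relation gives
\begin{multline}\label{radial}
(\partial_t^2+d\coth t\,\partial_t)\pi(a_t)+\pi(a_t)\Big(\Delta+\Omega_M-\frac{\Omega_K-\Omega_M}{\sinh^2t}\Big)\\
=\frac1{\sinh^2t}\sum_i\big(2\cosh t\;Y_i\pi(a_t)Y_i-Y_i^2\pi(a_t)\big).
\end{multline}

\section{Decay of matrix coefficients}\label{sec:Decay}

Near $M$ we use the coordinates $k=k_0\exp(\theta\cdot Y)$ on $K$, with $k_0\in M$ and $\theta\in\RR^d$. For $L\ge1$, an \emph{$L$-average} is an operator
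\[
A=\int_K\psi(k)\pi(k)\,dk,\qquad \psi(k)=L^d\psi_0(k_0,L\theta),
\]
where $\psi_0$ is smooth and supported in $|\theta|\le c$, for a small fixed $c$. All estimates are uniform in $L$, and uniform for $\psi_0$ in a bounded subset of $C^\infty$.

\begin{lem}\label{lem:comm}
Let $A$ be an $L$-average. Then $\|A\|\ll1$, and $L^{-1}AY_i$ is an $L$-average. Each of $XA$ and $LS_iA$ is a finite sum of terms $A'D$, with $A'$ an $L$-average and $D\in\{1,X,LS_1,\ldots,LS_d\}$.
\end{lem}

\begin{proof}
The norm bound is clear. Integration by parts shows that $L^{-1}AY_i$, and $AZ$ for $Z\in\fm$, are $L$-averages. Now use $Z\pi(k)=\pi(k)\operatorname{Ad}(k^{-1})Z$, and expand in $X$, $S_j$, $Y_j$ and a basis of $\fm$. For $Z=X$, the coefficients of the $Y_j$ vanish at $\theta=0$. For $Z=S_i$, the coefficients of $X$ and $\fm$ vanish at $\theta=0$, and those of the $Y_j$ vanish to second order, because $[Y_j,S_i]\in\RR X+\fm$. Each order of vanishing contributes a factor $L^{-1}$, and the claim follows.
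\end{proof}

For $\rho,\ell\ge1$ and $m\ge0$, let $V(\rho,\ell,m)$ be the spectral subspace of the functions of mean zero in $L^2(\scrX)$ on which
\[
\rho\le(1+|\Delta|)^{1/2}<2\rho,\qquad \Omega_K\le\ell^2,\qquad \Omega_M\le m .
\]
In the next statement it is essential that $\nu$ involves $\ell/\rho$ and not $\ell$.

\begin{prop}\label{prop:decay}
Fix integers $q,m\ge0$. Let $A$ be an $L$-average, let $t\ge1+\log L$, and put
\begin{equation}\label{nu}
\nu=(1+\ell/\rho)L\e^{-t}.
\end{equation}
For $u\in V(\rho,\ell,m)$, the bound
\[
\|\partial_t^qA\pi(a_t)u\|\ll\rho^q(1+\nu)^q\min(1,\nu)^\beta\|u\|
\]
holds in each of the following cases:
\begin{enumerate}
\item[(a)] $\beta=0$;
\item[(b)] $\beta=d/2$, provided $\rho$ exceeds a constant depending on $q$ and $m$;
\item[(c)] any fixed $\beta\in(0,\kappa)$, provided $m=0$.
\end{enumerate}
\end{prop}

\begin{proof}
By decomposing into a direct integral, it suffices to obtain uniform bounds for a nontrivial irreducible unitary representation $\pi$, where $\Delta\ge\eta(d-\eta)$ if $\pi$ is spherical. Then $\Delta$ is a scalar and $V=V(\rho,\ell,m)$ has finite dimension.

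Let $z(t)$ be the restriction of $(1-\e^{-2t})^{d/2}A\pi(a_t)$ to $V$. By \eqref{radial},
\begin{equation}\label{ode}
z''+dz'+z\Big(\Delta+\Omega_M-\frac W{\sinh^2t}\Big)=\Psi,\qquad W=\Omega_K-\Omega_M+\frac{d(d-2)}4,
\end{equation}
where
\[
\Psi=\frac{(1-\e^{-2t})^{d/2}}{\sinh^2t}\sum_i\big(2\cosh t\;AY_i\pi(a_t)Y_i-AY_i^2\pi(a_t)\big).
\]
The operator $Y_i$ maps $V$ to $V(\rho,\ell,m')$ with norm at most $\ell$. Here $m'$ depends only on $m$, since the $Y_i$ span a finite-dimensional representation of $M$. By Lemma \ref{lem:comm}, $\Psi$ is therefore built from operators of the same kind as $z$, with other $L$-averages and larger $m$. Let $\scrY(t)$ be the maximum over $[t,t+1]$ of the norms of $z$ and of the finitely many such operators that occur in a given estimate. Then
\begin{equation}\label{source}
\|\Psi\|\ll(\ell L\e^{-t}+L^2\e^{-2t})\scrY\ll\rho\nu\scrY,\qquad \frac{\|W\|}{\sinh^2t}\ll\rho^2\nu^2 .
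\end{equation}

\emph{Step 1: derivatives.} Put $\rho_*=\rho(1+\nu)$. Then $\|z''\|\ll\|z'\|+\rho_*^2\scrY$. On an interval of length $h$ we have $\sup\|z'\|\le2h^{-1}\sup\|z\|+h\sup\|z''\|$. Taking for $h$ a small multiple of $1/\rho_*$ gives $\|z'\|\ll\rho_*\scrY$. Differentiating \eqref{ode} and using induction, we obtain $\|z^{(q)}\|\ll\rho_*^q\scrY$. Since $\scrY\ll1$, this proves (a). It also reduces (b) to the case $q=0$.

Define $t_0$ by $\nu(t_0)=c_0$, a small constant. By (a) we may assume $t\ge t_0$, and then $\nu=c_0\e^{-(t-t_0)}$. For (b) it is enough to prove, for large $\rho$ and $0\le\beta\le d/2$, that
\begin{equation}\label{boot}
\scrY\ll\nu^\beta\quad\Longrightarrow\quad\|z\|\ll\nu^{\min(\beta+1/2,\,d/2)} .
\end{equation}
Indeed, $d$ applications lead from $\beta=0$ to $\beta=d/2$, and they involve only finitely many values of $m$.

\emph{Step 2: $\rho$ large and $\Delta>0$.} The function $Z=\e^{d(t-t_0)/2}z$ satisfies
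\[
Z''+Z\,\omega(t)=\e^{d(t-t_0)/2}\Psi,\qquad \omega(t)=\Delta+\Omega_M-\frac{d^2}4-\frac W{\sinh^2t}.
\]
The operators $\omega(t)$ have a common orthonormal eigenbasis. Each eigenvalue is monotone in $t$, and lies in $[\rho^2/2,5\rho^2]$ if $c_0$ is small. For a solution of the scalar equation $\phi''+\omega\phi=0$, the energy $|\phi'|^2+\omega|\phi|^2$ has logarithmic derivative at most $|\omega'|/\omega$ in modulus, so it changes by a bounded factor. The fundamental solutions with data $(1,0)$ and $(0,1)$ are thus $O(1)$ and $O(1/\rho)$. Since $\|Z(t_0)\|\ll1$ and $\|Z'(t_0)\|\ll\rho$, variation of constants and \eqref{source} give
\[
\|z(t)\|\ll\e^{-d(t-t_0)/2}+\int_{t_0}^t\e^{-d(t-t')/2}\nu(t')\scrY(t')\,dt' .
\]
This implies \eqref{boot}.

\emph{Step 3: $\rho$ large and $\Delta<0$.} Put
\[
b=\tfrac d2-\big(\tfrac{d^2}4-\Delta-\Omega_M\big)^{1/2},\qquad z_1=z'+z(d-b),\qquad \Psi_1=\Psi+\frac{zW}{\sinh^2t}.
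\]
Then \eqref{ode} reads $z_1'+z_1b=\Psi_1$, and $\|\Psi_1\|\ll\rho^2\nu\scrY$. As $b\le-\rho/2$ and $z_1$ is bounded,
\begin{equation}\label{dich}
\begin{split}
z_1(t)&=-\int_t^\infty\Psi_1(t')\e^{b(t'-t)}dt',\\
z(t)&=z(t_0)\e^{-(d-b)(t-t_0)}+\int_{t_0}^tz_1(t')\e^{-(d-b)(t-t')}dt'.
\end{split}
\end{equation}
If $\scrY\ll\nu^\beta$, we get $\|z_1\|\ll\rho\nu^{\beta+1}$, and then $\|z\|\ll\nu^{d/2}+\nu^{\beta+1}$. This completes the proof of (b).

\emph{Step 4: $\rho$ bounded and $m=0$.} Since $\kappa\le d/2$, this is the only remaining case of (c). Now $z''+dz'+\Delta z=\Psi_1$, and by (a) all derivatives of $\Psi_1$ are $O(\nu)$. As in Step 1, it suffices to treat $q=0$.

Fix $\beta<\beta_1<\kappa$. If $\Delta\ge\beta_1(d-\beta_1)$, both roots of $b(d-b)=\Delta$ have real part at least $\beta_1$, and variation of constants gives $\|z\|\ll\nu^\beta$.

Otherwise the smaller root satisfies $b<\beta_1<\min(1,d/2)$. Define $z_1$ as in Step 3. Since $\Psi_1=O(\nu)$, the function $\e^{bt}z_1(t)$ has a limit as $t\to\infty$, and this limit equals $(d-2b)\lim\e^{bt}z(t)$. We claim that it vanishes. Granting this, \eqref{dich} holds again and gives $\|z_1\|\ll\nu$ and $\|z\|\ll\nu^\beta$, with uniform constants.

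The claim is clear for $b<0$. For $b=0$ it holds because matrix coefficients vanish at infinity \cite{HM}. Let $b>0$ and $u\in V$. The same argument, with $A$ replaced by the inner product with a $K$-finite vector $u'$, shows that
\[
c(u')=\lim_{t\to\infty}\e^{bt}\langle u',\pi(a_t)u\rangle
\]
exists and that $c(Xu')=bc(u')$. The functional $c$ is $M$-invariant. Moreover $c(S_iu')=0$, because $S_i\pi(a_t)=\e^{-t}\pi(a_t)S_i$ and $b<1$.

If $c\neq0$, Frobenius reciprocity \cite[\S3.8]{Wallach} embeds the Harish-Chandra module of $\pi$ in a principal series induced from a character of $MQ$ that is trivial on $M$. Its Casimir eigenvalue is $b(d-b)\in(0,d^2/4)$, so it belongs to the spherical complementary series and is irreducible. Hence $\pi$ is spherical with $\Delta<\eta(d-\eta)$, a contradiction. Thus $c=0$. The claim follows, since $A^*$ preserves $K$-finite vectors.
\end{proof}

\section{Equidistribution of large spheres}\label{sec:Sphere}

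For $x\in\scrX$, write $\|f\|_x^2=\int_K|f(xk)|^2dk$. Constants in estimates for this norm may depend on $x$. The next lemma shows that restriction to $xK$ costs $\rho^{n/2}$, independently of $L$.

\begin{lem}\label{lem:trace}
Let $A,t,\nu$ be as in Proposition \ref{prop:decay}, let $q\in\{0,1\}$, and let $u\in V(\rho,\ell,0)$. Then
\[
\|\partial_t^qA\pi(a_t)u\|_x\ll\rho^{n/2+q}(1+\nu)^{n+q}\min(1,\nu)^\beta\|u\|
\]
for any fixed $\beta\in(0,\kappa)$. There is a constant $\rho_0$ such that we may take $\beta=d/2$ when $\rho\ge\rho_0$.
\end{lem}

\begin{proof}
Let $t_1=\log L$, and let $Q_1$ be a fixed compact neighborhood of $1$ in $Q$. In the coordinates $ka_l\exp(\xi\cdot S)$, Haar measure on $G$ is proportional to $\e^{dl}\,dk\,dl\,d\xi$. For $\phi\in L^2(\scrX)$, therefore,
\begin{equation}\label{thick}
\int_K\int_{Q_1}|\phi(xka_{t_1}h)|^2\,dh\,dk\ll L^{-d}\int_{\dist(o,ho)\le t_1+O(1)}|\phi(xh)|^2\,dh\ll\|\phi\|^2 .
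\end{equation}
For the last step write $x=\Gamma h_0$. The orbit $\Gamma h_0o$ has $O(L^d)$ points in any ball of radius $t_1+O(1)$, so $h\mapsto xh$ has multiplicity $O(L^d)$ on the domain of integration.

The Sobolev inequality on $Q$ at scale $1/\rho$ states that
\[
|\phi(x')|^2\ll\rho^n\sum_D\rho^{-2\deg D}\int_{Q_1}|D\phi(x'h)|^2dh,
\]
where $D$ runs over the monomials in $X,S_i$ of degree at most $n$. Let $f=A\pi(a_t)X^qu$. Apply the inequality to $\phi=\pi(a_{-t_1})f$ at $x'=xka_{t_1}$, and integrate over $k$. Since $\operatorname{Ad}(a_{t_1})S_i=LS_i$, \eqref{thick} gives
\[
\|f\|_x\ll\rho^{n/2}\sum_D\rho^{-\deg D}\|Df\|,
\]
where $D$ now runs over the monomials in $X$ and $LS_i$ of degree at most $n$.

By Lemma \ref{lem:comm}, $Df$ is a sum of terms
\[
(L\e^{-t})^j\,\partial_t^{q'}A'\pi(a_t)S_{i_1}\cdots S_{i_j}u,\qquad j+q'\le\deg D+q .
\]
The vector $S_{i_1}\cdots S_{i_j}u$ lies in $V(\rho,O(\ell),O(1))$, because an element of the Lie algebra shifts the highest weights for $K$ and $M$ by a bounded amount. By \eqref{casimir} its norm is $O((\rho+\ell)^j\|u\|)$. Now apply Proposition \ref{prop:decay}, noting that $L\e^{-t}(\rho+\ell)=\rho\nu$. For large $\rho$ use case (b). For bounded $\rho$ use case (c) if $j=0$. If $j\ge1$, use case (a) together with $\nu^j\le(1+\nu)^j\min(1,\nu)$.
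\end{proof}

Let $T$ be a large parameter. We write $a\les b$ if $a\ll_\eps\e^{\eps T}b$ for every $\eps>0$. Let $B\ge1$ and $\e^{-T}\le\delta\le1$. Give $X$, $S_i$, $U_i$ the \emph{weights} $1/\delta$, $B/\delta$, $1$, respectively, and define the weight of a monomial as the product of the weights of its factors. We call a smooth $M$-invariant function $f$ on $\scrX$ \emph{$(B,\delta)$-regular} if, uniformly in $x$,
\begin{gather}
\int_0^1|Xf(xa_l)|\,dl\les1,\qquad \int_0^1\big(|S_if|+|U_if|\big)(xa_l)\,dl\les B,\label{reg1}\\
|Df(x)|\les\operatorname{weight}(D)\quad\text{for each monomial $D$, including $D=1$.}\label{reg2}
\end{gather}
The constant in \eqref{reg2} may depend on $D$.

\begin{thm}\label{th:sphere}
Let $\e\le\Lambda\le\e^T$, $B\le\Lambda$ and $I=[\log(L\Lambda),\log(L\Lambda)+1]$. Let $A$ be an $L$-average, let $f$ be $(B,\delta)$-regular, and put $f_0=f-\int f\,d\mu$. Then
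\begin{equation}\label{maximal}
\Big\|\sup_{t\in I}|A\pi(a_t)f_0|\Big\|\les(B/\Lambda)^\kappa .
\end{equation}
If moreover $B\le1/\delta$ and $B/\delta\le\Lambda$, then for every $x\in\scrX$
\begin{equation}\label{pointwise}
\sup_{t\in I}\|A\pi(a_t)f_0\|_x\les(B/\Lambda)^\kappa+\Big(\frac B{\delta\Lambda}\Big)^{d/2}.
\end{equation}
\end{thm}

\begin{proof}
The letters $\tau,\rho,\ell$ denote powers of two, at least $1$. For a function $\phi$ on $\RR$, put $\phi*f_0=\int\phi(l)\pi(a_l)f_0\,dl$. Fix an even $\phi\in C_c^\infty(-1,1)$ with integral one, and let $\phi_\tau(l)=\tau\phi(\tau l)$. Then $f_0=\sum_\tau f_\tau$, where
\[
f_1=\phi_1*f_0,\qquad f_\tau=(\phi_\tau-\phi_{\tau/2})*f_0\quad(\tau\ge2).
\]
For $\tau\ge2$ the kernel has vanishing zeroth and first moments. Hence $f_\tau=\tau^{-1}X\widehat f_\tau$, where $\widehat f_\tau$ comes from a kernel of mean zero.

Let $u$ be any of $f_\tau$, $\tau^{-1}Xf_\tau$ and $\widehat f_\tau$. Its kernel is $O(\tau)$, is supported in $|l|\le2/\tau$, and has mean zero if $\tau\ge2$. Thus
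\[
|u(x)|\ll\int_{|l|\le2/\tau}|Xf(xa_l)|\,dl\quad(\tau\ge2),\qquad |Zu(x)|\ll\tau\int_{|l|\le2/\tau}|Zf(xa_l)|\,dl
\]
for $Z=X,S_i,U_i$. By \eqref{reg1}, the first integral is $\les1$ in $L^\infty$ and $\les1/\tau$ in $L^1$. The second is $\les B$ in $L^\infty$ and $\les B/\tau$ in $L^1$. So $\|u\|\les\tau^{-1/2}$ and $\|Zu\|\les B\tau^{1/2}$. For $\tau=1$ the bound on $\|u\|$ follows from \eqref{reg2}.

Let $\Pi_{\rho,\ell}$ be the spectral projection onto
\[
\rho\le(1+|\Delta|)^{1/2}<2\rho,\qquad \ell\le(1+\Omega_K)^{1/2}<2\ell .
\]
On its range $1+\Delta+2\Omega_K\gg(\rho+\ell)^2$, because $\Delta+\Omega_K\ge0$. By \eqref{casimir}, $\langle(\Delta+2\Omega_K)u,u\rangle\ll\sum_Z\|Zu\|^2$. Therefore
\begin{equation}\label{pieces}
\|\Pi_{\rho,\ell}u\|\les\tau^{-1/2}\min\Big(1,\frac{B\tau}{\rho+\ell}\Big).
\end{equation}

For each fixed $q$, \eqref{reg2} also gives $\|\Pi_{\rho,\ell}u\|\ll\tau^{-1}(\rho+\ell)^{-q}\e^{(2q+2)T}$. For a suitable constant $C$, the terms with $\max(\tau,\rho,\ell)>\e^{CT}$ hence contribute $O(\e^{-dT})$ to \eqref{maximal} and \eqref{pointwise}. There remain $O(T^3)$ terms, which we may estimate one at a time.

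\emph{The maximal estimate.} Fix $\beta\in(0,\kappa)$, let $t\in I$, and put $\nu_\tau=(\rho+\ell)/(\tau\Lambda)$. Then $\nu_\tau\asymp\rho\nu/\tau$, with $\nu$ as in \eqref{nu}. If $\rho\ge\tau$, apply Proposition \ref{prop:decay}(c) with $q=0$ to $\Pi_{\rho,\ell}f_\tau$. This gains a factor $\nu^\beta\ll\nu_\tau^\beta$. If $\rho<\tau$, use that $\Delta$ commutes with $X$ to write
\[
\sum_\ell A\pi(a_t)\Pi_{\rho,\ell}f_\tau=\tau^{-1}\sum_\ell\partial_tA\pi(a_t)\Pi_{\rho,\ell}\widehat f_\tau ,
\]
and apply the proposition with $q=1$. This gains a factor $(\rho/\tau)(\nu^\beta+\nu)\ll\nu_\tau^\beta+\nu_\tau$. In both cases, by \eqref{pieces} and since $\beta\le1$, each term is
\[
\les\tau^{-1/2}(\nu_\tau^\beta+\nu_\tau)\min\Big(1,\frac B{\Lambda\nu_\tau}\Big)\ll\tau^{-1/2}(B/\Lambda)^\beta .
\]
The same argument applies to $\tau^{-1}Xf_\tau$, with $f_\tau$ in the role of $\widehat f_\tau$. As $\beta<\kappa$ is arbitrary, the function $\Phi(t)=A\pi(a_t)f_\tau$ satisfies
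\begin{equation}\label{tau}
\|\Phi(t)\|\les\tau^{-1/2}(B/\Lambda)^\kappa,\qquad \|\Phi'(t)\|\les\tau^{1/2}(B/\Lambda)^\kappa .
\end{equation}
Now integrate the inequality $\sup_I|\Phi|^2\le\int_I(|\Phi|^2+2|\Phi||\Phi'|)\,dt$ over $\scrX$ and apply Cauchy--Schwarz. Summing over $\tau$ gives \eqref{maximal}.

\emph{The estimate at a fixed $x$.} Since $B\le1/\delta$, the weight of $U_iS_i$ is at most $\delta^{-2}$. So \eqref{casimir} and \eqref{reg2} give $\|\Delta^qu\|\les\delta^{-2q}$ and $\|\Omega_K^qu\|\les(B/\delta)^{2q}$ for all $q$. Up to an error $O(\e^{-dT})$ we may thus assume
\[
\rho\le\e^{\eps T}/\delta,\qquad \ell\le\e^{\eps T}B/\delta,
\]
where $\eps>0$ is arbitrary. Then $\nu\ll\e^{\eps T}$, and we absorb powers of $\e^{\eps T}$ into the notation $\les$.

For $\rho<\rho_0$, repeat the proof of the first bound in \eqref{tau}, with Lemma \ref{lem:trace} in place of Proposition \ref{prop:decay}. These terms contribute $\les(B/\Lambda)^\kappa$.

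For $\rho\ge\rho_0$, note that \eqref{pieces} implies $\|\Pi_{\rho,\ell}f_\tau\|\les(B/(\rho+\ell))^{1/2}$. Lemma \ref{lem:trace} with $\beta=d/2$ gives
\[
\begin{split}
\|A\pi(a_t)\Pi_{\rho,\ell}f_\tau\|_x&\les\rho^{n/2}\Big(\frac{\rho+\ell}{\rho\Lambda}\Big)^{d/2}\Big(\frac B{\rho+\ell}\Big)^{1/2}\\
&=\frac{(\rho B)^{1/2}(\rho+\ell)^{(d-1)/2}}{\Lambda^{d/2}}\les\Big(\frac B{\delta\Lambda}\Big)^{d/2}.
\end{split}
\]
This proves \eqref{pointwise}.
\end{proof}

\section{Projection statistics}\label{sec:Projection}

Fix a smooth nondecreasing function $F_1$ that equals $0$ on $(-\infty,0]$ and $1$ on $[1,\infty)$. For $r\ge1$ put $F_r(u)=F_1(u-r+1)$. On the integers, $F_r$ is the indicator of $u\ge r$. We also put $F_0(u)=u$. Below, $F$ is any of the $F_r$, and all estimates are uniform in $r$.

For small $\delta$, let $\chi(\xi,y)=\chi_1(|\xi|)\chi_2(\log y)$, where $0\le\chi_i\le1$ and $\chi_i^{(q)}\ll_q\delta^{-q}$. We require that $\chi_1$ be nonincreasing, and that it agree with the indicator of $(-\infty,R]$ outside the $2\delta$-neighborhood of $R$. We require that $\chi_2$ agree with the indicator of $[0,s)$ outside the $2\delta$-neighborhoods of $0$ and $s$. Fix a smooth $\zeta:\RR_{>0}\to[0,1]$ equal to $1$ on $(0,1]$ and to $0$ on $[2,\infty)$. Define
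\begin{equation}\label{test}
f^{(j)}(x)=F\bigg(\sum_{(\xi,y)\in\wbar_x}\chi(\xi,y)\zeta(\e^{-j}y)\bigg),\qquad J=\Big\lfloor\frac1d\log\frac1\delta\Big\rfloor,\qquad f=f^{(J)} .
\end{equation}

\begin{lem}\label{lem:test}
Let $A$ be an $L$-average and $\Lambda=\e^T/L$. Suppose $\Lambda^{-\kappa}\le\delta\le\delta_0$, where $\delta_0$ is a small constant. Put $f_0=f-\int f\,d\mu$. Then
\[
\Big\|\sup_{T\le t\le T+1}|A\pi(a_t)f_0|\Big\|\les\delta .
\]
If $\delta\ge\Lambda^{-\kappa_0}$, then also $\sup_{T\le t\le T+1}\|A\pi(a_t)f_0\|_x\les\delta$ for every $x$.
\end{lem}

\begin{proof}
Put $f^{(-1)}=0$ and $h_j=\pi(a_j)(f^{(j)}-f^{(j-1)})$, so that
\[
\pi(a_t)f=\sum_{j=0}^J\pi(a_{t-j})h_j .
\]
Since $J\ll T$, we may treat each $j$ separately. Write $B=\e^j$ and $t'=t-j$. As $\kappa\le d/2$,
\begin{equation}\label{Brange}
B\le\delta^{-1/d}\le\Lambda^{1/2},\qquad L\e^{-t'}\le B/\Lambda .
\end{equation}
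Explicitly,
\[
h_j(x)=F\Big(\sum\chi(B\xi,By)\zeta(y)\Big)-F\Big(\sum\chi(B\xi,By)\zeta(\e y)\Big),
\]
with sums over $\wbar_x$, and with the second term omitted if $j=0$. Only points in the tube
\[
\scrT=\{|\xi|\le(R+1)/B,\ 1/(3B)\le y\le3\}
\]
contribute, and there are $O(j+1)$ of them. Let $\iota(x)$ be the number of points of $\wbar_x$ in the top part $\scrT_0=\scrT\cap\{y\ge1/3\}$. If $\iota(x)=0$, then $h_j$ vanishes near $x$. Fix a smooth, radial, compactly supported probability density $\varphi$ on $\RR^d$, and set
\[
\widetilde h_j=B^d\int\varphi(b)\pi(n(b))h_j\,db .
\]

\emph{Step 1: $\widetilde h_j$ is $(B,\delta)$-regular.} Both $h_j$ and $\widetilde h_j$ are $M$-invariant. By \eqref{fields} and the chain rule, $|Dh_j|\les\iota\cdot\operatorname{weight}(D)$ for every monomial $D$ in $X,S_i$.

For first derivatives we can be more precise. Let $\iota_1(x)$ count the points of $\wbar_x\cap\scrT$ with $B|\xi|$ within $2\delta$ of $R$. Let $\iota_2(x)$ count those with $\log(By)$ within $2\delta$ of $0$ or $s$. Then
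\begin{equation}\label{first}
|Xh_j|+B^{-1}|S_ih_j|\les\iota\cdot\big(1+\delta^{-1}(\iota_1+\iota_2)\big).
\end{equation}

Replacing $x$ by $xa_ln(b)$ moves a point $(\xi,y)$ to $(\e^l\xi-b,\e^ly)$. As $(l,b)$ ranges over $[0,1]\times\operatorname{supp}\varphi$, only $O(1)$ points $p$ can enter $\scrT_0$. For each such $p$ and each $l$, this happens on a set of $b$ of measure $O(B^{-d})$. Only $O(j+1)$ points $p'$ can lie in $\scrT$ while $p$ lies in $\scrT_0$, since they are within bounded distance of a vertical segment of length $j$ below $p$. For a given pair, the set of $(l,b)$ for which $p$ is counted by $\iota$, and $p'$ by $\iota_1$ or $\iota_2$, has measure $O(\delta B^{-d})$. To see this, integrate first in $b$; for $\iota_2$ the factor $\delta$ comes from the range of $l$. Hence, with $b$ restricted to $\operatorname{supp}\varphi$,
\begin{equation}\label{layers}
\int\iota(xn(b))\,db\ll B^{-d},\qquad \int_0^1\!\!\int\big(\iota\cdot(\iota_1+\iota_2)\big)(xa_ln(b))\,db\,dl\les\delta B^{-d}.
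\end{equation}

Finally, for a monomial $D$ in $X,S_i,U_i$, write $D\pi(n(b))=\pi(n(b))\operatorname{Ad}(n(-b))D$. Move the factors $U_i$ to the left, where we remove them by integrating by parts in $b$. Move the factors from $\fm$ to the right, where they annihilate $h_j$. If $\fm$ is given weight $1$, neither the conjugation nor the commutators increase the weight. So $D\widetilde h_j$ is a sum of terms $B^d\int\varphi_1(b)\pi(n(b))D'h_j\,db$, where $\varphi_1$ is bounded and supported in $\operatorname{supp}\varphi$, and $D'$ is a monomial in $X,S_i$ of no greater degree or weight than $D$. For $D=X$ only $D'=X$ and $D'=1$ occur. Now \eqref{reg1} and \eqref{reg2} follow from the bounds on $D'h_j$, together with \eqref{first} and \eqref{layers}.

\emph{Step 2: replacing $h_j$ by its average.} We claim that
\begin{equation}\label{replace}
\big\|A\pi(a_{t'})(h_j-B^{-d}\widetilde h_j)\big\|_\infty\les\delta .
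\end{equation}
Since $U_i=2Y_i+S_i$, the Iwasawa decomposition gives $n(\e^{-t'}b)=k_ba_l\exp(\xi\cdot S)$. Here $k_b\in K$ is within $O(\e^{-t'})$ of $1$, $\xi=O(\e^{-t'})$ and $l=O(\e^{-2t'})$. Therefore
\[
k_ba_{t'}=a_{t'}n(b)q_b,
\]
with $q_b\in Q$ within $O(\e^{-2t'})$ of $1$.

First replace $A$ by $A\pi(k_b)$. This changes the kernel $\psi$ by $O(L^{d+1}\e^{-t'})$, and only within distance $O(1/L)$ of $M$. By \eqref{packing} and \eqref{polar}, $O((\e^{t'}/L)^d)$ points can be counted by $\iota(xka_{t'})$ for such $k$. Each is counted on a set of $k$ of measure $O((B\e^{t'})^{-d})$. The resulting change in $A\pi(a_{t'})h_j$ is thus $\les L\e^{-t'}B^{-d}\le1/\Lambda\le\delta$.

Next we remove $q_b$. It changes $\xi$ and $\log y$ by $O(\e^{-2t'})$ for points near $\scrT$, and $B\e^{-2t'}$ is small by \eqref{Brange}. As $\chi_1$ is monotone, there is $\gamma\ll B\e^{-2t'}$ such that
\[
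|h_j(x'q_b)-h_j(x')|\ll\iota(x')\sum_{(\xi,y)\in\wbar_{x'}\cap\scrT}\Big(\chi_1(B|\xi|-\gamma)-\chi_1(B|\xi|+\gamma)+\frac{\e^{-2t'}}\delta\Big).
\]
Take $x'=xn(b)$ and integrate against $\varphi(b)\,db$, counting pairs as in Step 1. Uniformly in $x$, the result is
\[
\les B^{-d}(B+\delta^{-1})\e^{-2t'}\le B^{3-d}\Lambda^{-2}+B^{2-d}\delta^{-1}\Lambda^{-2}.
\]
The first term is at most $1/\Lambda\le\delta$, by \eqref{Brange}. The second is at most $\delta$ as well. For $d\ge2$ this follows from $1/\Lambda\le\delta$, and for $d=1$ from $B\le1/\delta$ and $1/\Lambda\le\delta^2$. This proves \eqref{replace}.

\emph{Step 3.} The functions $h_j$ and $B^{-d}\widetilde h_j$ have the same mean. Apply Theorem \ref{th:sphere} to $\widetilde h_j$, with $\Lambda/B$ in place of $\Lambda$. The contribution to the maximal function is
\[
\les B^{-d}(B^2/\Lambda)^\kappa\le\Lambda^{-\kappa}\le\delta .
\]
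If $\delta\ge\Lambda^{-\kappa_0}$, then $B^2/\delta\le\delta^{-(d+2)/d}\le\Lambda$, so \eqref{pointwise} applies. Its additional term contributes
\[
B^{-d}\Big(\frac{B^2}{\delta\Lambda}\Big)^{d/2}=(\delta\Lambda)^{-d/2}\le\delta .\qedhere
\]
\end{proof}

We return to the directions. Given an angle $\theta_t$, let $\scrN_t(k)$ be the number of points of $\wbar_x$ in the shell \eqref{shell} whose direction makes an angle less than $\theta_t$ with $kv_0$. Put
\[
e_r=\int_\scrX F_r\big(\#(\wbar_{x'}\cap\scrZ)\big)\,d\mu(x').
\]
Then $e_0=\sigma$ by \eqref{siegel}, and $e_r=\sum_{r'\ge r}E_s(r',\sigma)$ for $r\ge1$.

If $\theta_t\ll\e^{-t}$, the points counted by $\scrN_t(k)$ lie within bounded distance of a geodesic segment of length $t$. Combining this with the tail bound in \cite[Section 5]{MV}, we have, for some $c>0$,
\begin{equation}\label{tails}
\scrN_t\ll t,\qquad e_r\ll\e^{-cr}.
\end{equation}

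Let $A_L$ be an $L$-average whose kernel is a probability density, proportional to a fixed radial bump function of $L\theta$. It acts by right convolution on functions on $K/M=\Sph^d$. If the bump has sufficiently small support, its eigenvalue on the spherical harmonics of any degree at most $L$ is at least $1/2$.

\begin{prop}\label{prop:local}
The following holds for almost every $x$ with $\beta=\kappa$, and for every $x$ with $\beta=\kappa_0$. Suppose that
\begin{equation}\label{radius}
\tfrac12\e^t\theta_t=R+O_\eps(\e^{-(\beta-\eps)t})\qquad\text{for all }\eps>0 .
\end{equation}
Then, for large integers $T$, uniformly in $T\le t\le T+1$, $r\ge0$ and powers of two $L\le\e^T$,
\[
\|A_LF_r(\scrN_t)-e_r\|_{L^2(\Sph^d)}\les(L\e^{-T})^\beta .
\]
\end{prop}

\begin{proof}
Fix a rational $\eps>0$, and put $\Lambda=\e^T/L$ and $\delta=\e^{\eps T}\Lambda^{-\beta}$. By \eqref{tails} we may assume $r\ll T$ and $\delta\le\delta_0$.

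Choose two functions $\chi^\pm$ of the type described above. Let $\chi^+$ equal $1$ on the set $|\xi|\le R+\delta$, $-\delta\le\log y\le s+\delta$. Let $\chi^-$ be supported in the set $|\xi|\le R-\delta$, $\delta\le\log y\le s-\delta$. Let $f^\pm$ be the corresponding functions \eqref{test}. They do not depend on $x$ or $\theta_t$. By \eqref{siegel},
\[
\int f^\pm d\mu=e_r+O(\delta+\e^{-dJ})=e_r+O(\delta).
\]

We have $J\le T/2$, and for large $T$ the errors in \eqref{flat} and \eqref{radius} are less than $\delta/2$. As $F_r$ is nondecreasing and Lipschitz,
\[
f^-(xka_t)\le F_r(\scrN_t(k))\le f^+(xka_t)+O(\scrN_t^*(k)),
\]
where $\scrN_t^*$ counts only the points at distance at most $t-J+1$ from $o$. By \eqref{packing},
\[
A_L\scrN_t^*\ll\Lambda^{-d}\big(T+(\Lambda\e^{-J})^d\big)\les\delta .
\]
Since $A_L$ is positive, it suffices to prove
\[
\sup_{T\le t\le T+1}\|A_L\pi(a_t)f_0^\pm\|_x\ll\e^{\eps T}\delta .
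\]
For $\beta=\kappa_0$ this is the second part of Lemma \ref{lem:test}. For $\beta=\kappa$, use the first part and Chebyshev's inequality. They show that the left-hand side exceeds $\e^{\eps T}\delta$ only on a set of $x$ of measure $O(\e^{-\eps T})$. There are $O(T^2)$ choices of $(r,L,\pm)$ for each $T$, so the Borel--Cantelli lemma completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
Let $x=\Gamma g^{-1}$ and $\beta$ be as in Proposition \ref{prop:local}. First take $\theta_t=2R\e^{-t}$, $r=0$ and $L=1$, and integrate over the sphere. We find that $N$ times the measure of a disc of radius $2R\e^{-t}$ is $\sigma+O(\e^{-(\beta-\eps)t})$. Hence the radius of a disc of measure $\sigma/N$ satisfies \eqref{radius}. From now on let $\theta_t$ be this radius, so that $\scrN_t(k)=\scrN_{t,s}(\sigma,kv_0;g\wbar)$.

Put $u_r=F_r(\scrN_t)-e_r$. Split its expansion in spherical harmonics into dyadic ranges of the degree. Proposition \ref{prop:local} gives
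\begin{equation}\label{negative}
\|u_r\|_{H^{-\alpha}}\ll\sum_{L\le\e^T}L^{-\alpha}\|A_Lu_r\|_{L^2(\Sph^d)}+\e^{-\alpha T}\|u_r\|_{L^2(\Sph^d)}\les\e^{-\min(\alpha,\beta)T}.
\end{equation}
Finally, $D_t(\lambda;g)\le2\sum_{r\ge1}|\int u_r\lambda'\,dv|$. For a large constant $C$, the terms with $r>CT$ sum to $O(\e^{-dT})$, by \eqref{tails}. Each of the other terms is at most $\|\lambda'\|_{H^\alpha}\|u_r\|_{H^{-\alpha}}$. This proves the theorem for large $t$. For bounded $t$ it is trivial.
\end{proof}

\section{Convergence of moments}\label{sec:Moments}

By \eqref{tails}, for every $m>0$ and large $t$,
\begin{equation}\label{moments}
\bigg|\int\scrN_{t,s}(\sigma,v;g\wbar)^m\,d\lambda(v)-\sum_{r=0}^\infty r^mE_s(r,\sigma)\bigg|\ll_mt^mD_t(\lambda;g)+\e^{-dt}.
\end{equation}

\begin{cor}\label{cor:moments}
The left-hand side of \eqref{moments} satisfies both bounds of Theorem \ref{th:main}. If $n=2$, then for almost every $g$
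\[
\sup_{I}\bigg|\frac{\#(\scrP_{t,s}(g\wbar)\cap I)}N-\int_Idv\bigg|\ll N^{-\kappa+\eps},
\]
where $I$ runs over all arcs. For every $g$ this holds with $\kappa_0$ in place of $\kappa$.
\end{cor}

\begin{proof}
The first statement is immediate from \eqref{moments}. For the second, note that $\sigma N^{-1}\#(\scrP_{t,s}(g\wbar)\cap I)$ lies between the integrals of $\scrN_t$ over the arcs obtained by shortening and lengthening $I$ by $\theta_t$ at each end. Indicators of arcs are uniformly bounded in $H^\alpha$ for each $\alpha<1/2$. Apply \eqref{negative} with $r=0$, and recall that $\kappa\le1/2$.
\end{proof}

For earlier estimates of this discrepancy, see \cite{Boca,RT}.

\section{Lower bounds}\label{sec:Lower}

\begin{proof}[Proof of Theorem \ref{th:sharp}(i)]
We first check that the limit distribution is not a point mass. By \eqref{siegel}, for almost every $x$ only finitely many points of $\wbar_x$ lie in $\bigcup_{0\le l\le1}a_l\scrZ$. A point $(\xi,y)$ with $|\xi|<Ry$ enters $a_l\scrZ$ at $l=-\log y$, and leaves at $l=\min(\log(R/|\xi|),s-\log y)$. For almost every $x$, no entry time equals an entry or exit time of another point, since each coincidence imposes a nontrivial real-analytic condition. With positive probability some point enters during $(0,1)$. The function $l\mapsto\#(\wbar_{xa_l}\cap\scrZ)$ then has a jump. By Fubini's theorem, $\#(\wbar_x\cap\scrZ)$ is not almost surely constant.

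Choose $r\ge1$ with $0<e_r<1$, and let $u=F_r(\scrN_t)-e_r$. By \eqref{MVlimit},
\[
\int u\,dv\to0,\qquad \int u^2\,dv\to e_r(1-e_r)>0 .
\]
The function $u$ is locally constant away from the boundaries of $N$ discs of radius $O(\e^{-t})$. For $L=C\e^t$ with $C\ge1$, we therefore have $A_Lu=u$ outside a set of measure $O(N\e^{-(d-1)t}/L)=O(1/C)$. Fix $C$ so large that $\int uA_Lu\,dv\gg1$ for all large $t$.

Since $|u|\le1$ and $\|A_Lu\|_{H^\alpha}\ll L^\alpha$, the function
\[
\lambda'=1+cL^{-\alpha}\Big(A_Lu-\int u\,dv\Big)
\]
is a probability density with $\|\lambda'\|_{H^\alpha}\le2$, for a small fixed $c>0$. It satisfies $\int u\lambda'\,dv-\int u\,dv\gg\e^{-\alpha t}$. So either $\lambda$ or the uniform measure has $D_t\gg\e^{-\alpha t}$.
\end{proof}

For part (ii) we use the poles of the resolvent, in the spirit of Phillips and Rudnick \cite{PR}. For $\Re\zeta>d$, the kernel of $(\Delta-\zeta(d-\zeta))^{-1}$ on $\Gamma\bs\HH^n$ is
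\[
\mathcal G_\zeta(z,w)=\sum_{\gamma\in\Gamma}k_\zeta(\dist(z,\gamma w)).
\]
The free kernel $k_\zeta(l)$ is holomorphic for $\Re\zeta>0$. It is $O(\e^{-l\Re\zeta})$ as $l\to\infty$, locally uniformly in $\zeta$, and so are its $l$-derivatives. The kernel $\mathcal G_\zeta$ continues meromorphically, and each $L^2$-eigenvalue $\zeta(d-\zeta)$ gives a pole.

When $n=2$ and $\Gamma$ is not co-compact, we also need the following results of Selberg \cite{Selberg,Mueller}. The non-real poles of the scattering determinant are poles of $\mathcal G_\zeta$. Together with the parameters of the eigenvalues, those with $0<\Im\zeta\le H$ number $\asymp H^2$. The sum of $\frac12-\Re\zeta\ge0$ over them is $O(H\log H)$. Hence there are non-real poles on, or arbitrarily close to, the line $\Re\zeta=\frac12$.

\begin{proof}[Proof of Theorem \ref{th:sharp}(ii)]
In all cases of the statement $\min(\alpha,\kappa)=\min(\alpha,\eta)$, so the upper bound is Theorem \ref{th:main}(i). If $\alpha\le\eta$, the lower bound is part (i). In the remaining cases we have $\eta<d/2$, or $n=2$, or $\Gamma$ is co-compact. By the facts above, for every $\gamma>\eta$ the kernel $\mathcal G_\zeta$ then has a pole $\zeta\ne0,d$ with $\Re\zeta>d-\gamma$.

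The leading Laurent coefficient at such a pole is real-analytic in $(z,w)$. In $z$ it is an eigenfunction with nonzero eigenvalue, so its $z$-gradient does not vanish identically. For almost every $(z,w)$, all these poles are therefore poles of $\nabla_z\mathcal G_\zeta(z,w)$. Fix such a pair with $z\notin\wbar$, and let $gz=o$.

Suppose that $D_t^\alpha(g)\ll\e^{-\gamma t}$ for some $\gamma\in(\eta,d)$. Regard directions as unit vectors in $\RR^n$, and take $\lambda'(v)=1+cv_i$ with $c>0$ small and $1\le i\le n$. By the symmetry of a disc,
\begin{equation}\label{angular}
\int\scrN_{t,s}(\sigma,v;g\wbar)\,d\lambda(v)=\sigma+\frac{c\,c_t\,\sigma}N\sum_{v\in\scrP_{t,s}(g\wbar)}v_i,\qquad c_t\to1 .
\end{equation}
By \eqref{moments}, the sum of the vectors in $\scrP_{t,s}(g\wbar)$ is $O(t\e^{(d-\gamma)t})$. Adding up shells gives the same bound for $\scrP_{t,\infty}(g\wbar)$.

Now $-\nabla_z\dist(z,p)$ is the direction of $p$ as seen from $z$. Partial summation in the series for $\nabla_z\mathcal G_\zeta(z,w)$ therefore continues it holomorphically to $\Re\zeta>d-\gamma$. This is a contradiction.
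\end{proof}

\appendix
\section{Two-point correlation functions}

Let $n=2$ and $s=\infty$. Let $NR_{2,t}(\xi)$ be the number of unordered pairs of distinct points in the ball \eqref{shell} whose directions make an angle less than $2\pi\xi/N$. The limit $R_2$ of $R_{2,t}$ does not depend on $g$ \cite{MV}, and it has a locally bounded derivative \cite{KK}. We claim that, for every $g$ and every $\xi>0$,
\begin{equation}\label{pair}
R_{2,t}(\xi)=R_2(\xi)+O(N^{-\kappa_0/2+\eps}),\qquad \kappa_0=\min(\eta,\tfrac13).
\end{equation}
The error term in \cite{KK} is $O(N^{-\eta/26+\eps})$.

Expanding the square gives
\[
\int\scrN_{t,\infty}(\sigma,v;g\wbar)^2\,dv=\sigma+2\int_0^\sigma R_{2,t}(\xi)\,d\xi .
\]
The proof of Theorem \ref{th:main}(ii) is locally uniform in $\sigma$. So Corollary \ref{cor:moments} shows that $R_{2,t}-R_2$ has integral $O(N^{-\kappa_0+\eps})$ over $[\xi-h,\xi]$ and over $[\xi,\xi+h]$, uniformly for small $h$. Since $R_{2,t}$ is nondecreasing and $R_2$ is locally Lipschitz,
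\[
|R_{2,t}(\xi)-R_2(\xi)|\ll h+h^{-1}N^{-\kappa_0+\eps}.
\]
The choice $h=N^{-\kappa_0/2}$ gives \eqref{pair}.

\begin{thebibliography}{99}

\bibitem{Boca} F.~P. Boca, Distribution of angles between geodesic rays associated with hyperbolic lattice points, \emph{Q. J. Math.} 58 (2007).

\bibitem{BPZ} F.~P. Boca, A.~A. Popa and A. Zaharescu, Pair correlation of hyperbolic lattice angles, \emph{Int. J. Number Theory} 10 (2014).

\bibitem{Burger} M. Burger, Horocycle flow on geometrically finite surfaces, \emph{Duke Math. J.} 61 (1990).

\bibitem{CD} D. Chatzakos and P. Dimakis, Square root cancellation in the hyperbolic lattice counting problem over cocompact groups, arXiv:2609.33829.

\bibitem{CR} E. Corso and D. Ravotti, Large hyperbolic circles, arXiv:2208.07771.

\bibitem{DS} Z. Deng and Y. Sun, Asymptotic expansion for expanding spherical averages in real rank one, arXiv:2601.21954.

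\bibitem{Edwards} S.~C. Edwards, On the rate of equidistribution of expanding translates of horospheres in $\Gamma\backslash G$, arXiv:1701.04977.

\bibitem{EO} S.~C. Edwards and H. Oh, Spectral gap and exponential mixing on geometrically finite hyperbolic manifolds, \emph{Duke Math. J.} 170 (2021).

\bibitem{Good} A. Good, \emph{Local analysis of Selberg's trace formula}, Lecture Notes in Math. 1040, Springer, 1983.

\bibitem{HM} R. Howe and C.~C. Moore, Asymptotic properties of unitary representations, \emph{J. Funct. Anal.} 32 (1979).

\bibitem{KK} D. Kelmer and A. Kontorovich, On the pair correlation density for hyperbolic angles, \emph{Duke Math. J.} 164 (2015).

\bibitem{LP} P.~D. Lax and R.~S. Phillips, The asymptotic distribution of lattice points in Euclidean and non-Euclidean spaces, \emph{J. Funct. Anal.} 46 (1982).

\bibitem{Lutsko} C. Lutsko, Directions in orbits of geometrically finite hyperbolic subgroups, arXiv:1811.11054.

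\bibitem{MV} J. Marklof and I. Vinogradov, Directions in hyperbolic lattices, \emph{J. Reine Angew. Math.} 740 (2018); arXiv:1409.3764.

\bibitem{Mueller} W. M\"uller, Spectral geometry and scattering theory for certain complete surfaces of finite volume, \emph{Invent. Math.} 109 (1992).

\bibitem{PR} R. Phillips and Z. Rudnick, The circle problem in the hyperbolic plane, \emph{J. Funct. Anal.} 121 (1994).

\bibitem{Ratner} M. Ratner, The rate of mixing for geodesic and horocycle flows, \emph{Ergodic Theory Dynam. Systems} 7 (1987).

\bibitem{RS} M.~S. Risager and A. S\"odergren, Angles in hyperbolic lattices: the pair correlation density, \emph{Trans. Amer. Math. Soc.} 369 (2017).

\bibitem{RT} M.~S. Risager and J.~L. Truelsen, Distribution of angles in hyperbolic lattices, \emph{Q. J. Math.} 61 (2010).

\bibitem{Selberg} A. Selberg, Remarks on the distribution of poles of Eisenstein series, in \emph{Collected Papers, Vol.~II}, Springer, 1991.

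\bibitem{Voskou} M. Voskou, Square-root cancellation in three hyperbolic counting problems via maximal estimates, arXiv:2611.26738.

\bibitem{Wallach} N.~R. Wallach, \emph{Real reductive groups I}, Academic Press, 1988.

\end{thebibliography}

\end{document}
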